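\documentclass[12pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}

\begin{document}

\title{A direct embedding of effective CM Hodge structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C30, 14K22}

\begin{abstract}
We give a short proof of Abdulali's theorem that an effective Hodge structure of CM-type embeds, untwisted, in the cohomology of a CM abelian variety.
The abelian variety is read off from the Hodge filtration, and the embedding is given by one formula, which also works over $\bZ$.
Neither the structure theory of CM Hodge structures nor induction on the weight is needed.
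\end{abstract}

\maketitle

\section{Introduction}

A rational Hodge structure $V$ of weight $n$ is \emph{effective} when all its Hodge types $(p,q)$ satisfy $0 \leq p \leq n$.
It is of \emph{CM-type} when it has a polarization and a commutative Hodge group.

By a result of Serre (see \cite[(1.7)]{MilneShih}), some Tate twist of a Hodge structure of CM-type lies in the cohomology of a CM abelian variety.
Abdulali \cite[Theorem~3]{Abdulali} proved that an effective one needs no twist.
He also proved that if it has complex multiplication by a CM-field $E$, then a product of abelian varieties with CM by $E$ suffices.

In this paper we prove both statements directly (Theorem~\ref{main}).
Let $h(z)$ be the operator on $V_{\bC}$ which is $z^p \bar z^q$ on $V^{p,q}$.
Let $J_k$ be the operator which is $i$ on $F^k = \bigoplus_{p \geq k} V^{p,q}$, and $-i$ on the remaining summands.
For effective $V$ we have
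\begin{equation}
\label{factor}
h(x+iy) = (x+yJ_1) \cdots (x+yJ_n).
\end{equation}
If $V$ is of CM-type, the $J_k$ are real points of a commutative $\bQ$-algebra $E$ of operators on $W = V \otimes \bQ(i)$.
Used as complex structures, they turn $E, \dots, E, W^{\vee}$ into the first homology groups of $n$ abelian varieties.
The class which we attach to $v \in V$ on their product is the multilinear form
$$(a_1, \dots, a_{n-1}, \xi) \mapsto \xi(a_1 \cdots a_{n-1} v).$$

The proof in \cite{Abdulali} starts from the irreducible Hodge structures of CM-type.
Each nontrivial one is shown to be a line over its endomorphism algebra, and this algebra is shown to be a CM-field.
The Hodge structures on such a line are classified by functions on the embeddings of the field.
An induction then removes one CM-type at a time, and locates $V$ in a tensor product after extending scalars to $\bC$.
Here $V$ is not decomposed, and we never need to know that the algebra $E$ is a product of CM-fields, or even that it is semisimple.
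Hodge classes in $V$ require no separate treatment.
The embedding is rational by its definition, and it realizes any given lattice in $V$ primitively in integral cohomology (Remark~\ref{integral}).

Several ingredients come from earlier work.
Over a CM-field, \eqref{factor} expresses the type of $V$ as a sum of CM-types, which is the idea of Abdulali's induction.
A single step of that induction is a half twist in the sense of van Geemen \cite[\S 2]{vanGeemen}; see also Kahn and Otsubo \cite[Theorem~2.24]{KahnOtsubo} for effective motives of rank one.
Over a CM-field, too, the image of our embedding is the top exterior power used to define Weil classes (Deligne \cite[\S\S 4--5]{Deligne}).
Extension of scalars to a CM-field is used by Andr\'e (see \cite[\S 3]{MilneHodge}), and commuting complex structures appear in Borcea's criterion for CM-type in weight three \cite{Borcea}.
The Riemann form in Lemma~\ref{torus} is the classical trace form of \cite{ShimuraTaniyama}.

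We also recall how the theorem reduces the general Hodge conjecture for CM abelian varieties to the usual one, a result of Hazama \cite{Hazama} and Abdulali \cite{Abdulali}.
A proof of the usual conjecture for these varieties is given in the recent preprint \cite{OpenAI} (see \cite{MilneReport}); we make no use of it.
We end with two examples.

\section{Hodge structures}

We describe a rational Hodge structure $V$ of weight $n$ by the homomorphism $h : \bC^{\times} \to GL(V_{\bR})$ for which $h(z)$ is $z^p \bar z^q$ on $V^{p,q}$.
Morphisms are the $\bQ$-linear maps which intertwine these actions.
The \emph{Hodge group} $G$ is the smallest $\bQ$-algebraic subgroup of $GL(V)$ whose real points include all $h(z)$ with $|z|=1$.
Put $C = h(i)$.
A \emph{polarization} is a $G$-invariant bilinear form $\psi : V \times V \to \bQ$ for which $\psi(v,Cw)$ is an inner product on $V_{\bR}$.

A \emph{CM-field} is a totally imaginary quadratic extension $E$ of a totally real number field.
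Thus $E_{\bR} \cong \bC^g$, and coordinatewise conjugation preserves $E$.
As in \cite{Abdulali}, we say that $V$ has \emph{CM by} the CM-field $E$ if $E$ acts on $V$ by morphisms and $\dim_E V = 1$.
An abelian variety has CM by $E$ if its $H^1$ does.

An effective Hodge structure of weight $0$ is just $H^0$ of a finite set, and lies in the cohomology of a connected variety only when its dimension is at most $1$.
So we assume throughout that $V \neq 0$ and $n \geq 1$.

Let $E$ be any commutative subalgebra of $\End_{\bQ} V$, containing $1$.
We say that $V$ \emph{factors over} $E$ if
\begin{enumerate}
\item[(a)] $E$ is stable under the adjoint $a \mapsto a^{\star}$ for some inner product on $V_{\bR}$, and
\item[(b)] the identity \eqref{factor} holds with elements $J_k \in E_{\bR}$ such that $J_k^2 = -1$ and $J_k^{\star} = -J_k$.
\end{enumerate}

\begin{lemma}
\label{general}
Let $V$ be effective and of CM-type.
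Then the Hodge structure $W = V \otimes \bQ(i)$, the direct sum of two copies of $V$, factors over some algebra $E$.
\end{lemma}

\begin{proof}
Let $Z$ be the center of $\End_G V$.
Since $G$ is commutative, $G(\bR) \subset Z_{\bR}$.
The adjoint for a polarization $\psi$ preserves $\End_G V$, hence also $Z$.
On $Z$ it agrees with the adjoint for the inner product $\psi(v,Cw)$, because $Z$ commutes with $C$.
Extend this inner product to a Hermitian form on $W_{\bR} = V_{\bC}$, and take its real part.
Then $E = Z \otimes \bQ(i)$ satisfies (a), since $(a+ib)^{\star} = a^{\star} - ib^{\star}$ for $a,b \in Z$.

Choose $u \in \bC$ of absolute value $1$ and infinite order.
The $V^{p,q}$ are the eigenspaces of the unitary operator $h(u) \in Z_{\bR}$.
They are therefore orthogonal, and the projections onto them, being complex polynomials in $h(u)$, lie in $Z_{\bC} = E_{\bR}$.
So for $1 \leq k \leq n$ we may define $J_k \in E_{\bR}$ by
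$$J_k |_{V^{p,q}} = \begin{cases} i & \text{if } k \leq p, \\ -i & \text{if } k > p, \end{cases}$$
and we have $J_k^2 = -1$ and $J_k^{\star} = -J_k$.
As $0 \leq p \leq n$, the product $\prod_k (x+yJ_k)$ acts on $V^{p,q}$ by $(x+iy)^p (x-iy)^{n-p}$.
This is \eqref{factor}.
\end{proof}

The next lemma is needed only when a CM-field is prescribed.

\begin{lemma}
\label{field}
If $V$ is effective and has CM by a CM-field $E$, then $V$ factors over $E$.
\end{lemma}

\begin{proof}
Identify $V$ with $E$, and $E_{\bR}$ with $\bC^g$.
For the standard inner product, $\star$ is coordinatewise conjugation, so (a) holds.
Being $E_{\bR}$-linear, $h(z)$ is multiplication by an element of $\bC^g$.
Its $j$-th coordinate is a character of $\bC^{\times}$ occurring in $V_{\bC}$, and so equals $z^{p_j} \bar z^{\,n-p_j}$ with $0 \leq p_j \leq n$.
For (b), let the $j$-th coordinate of $J_k$ be $i$ if $k \leq p_j$, and $-i$ otherwise.
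\end{proof}

\section{Abelian varieties}

We use the following standard facts on complex tori \cite{BirkenhakeLange}.
Let $M$ be a finite dimensional $\bQ$-vector space, and $J$ a complex structure on $M_{\bR}$.
Any lattice $\Lambda \subset M$ gives a complex torus $A(M,J) = M_{\bR}/\Lambda$.
Its first rational cohomology is the dual space $M^{\vee}$, with $h(x+iy)$ the transpose of $x+yJ$.
By Riemann's criterion, the torus is an abelian variety if there is an alternating form $R : M \times M \to \bQ$ which on $M_{\bR}$ is $J$-invariant and satisfies $R(a,Ja) > 0$ for $a \neq 0$.
A quotient torus of an abelian variety is an abelian variety.
By a \emph{CM abelian variety} we mean one whose $H^1$ has commutative Hodge group; this agrees with the definition by endomorphisms (Mumford \cite[p.~347]{Mumford}).

\begin{lemma}
\label{torus}
Suppose that a Hodge structure $W$ factors over $E$, and let $J$ be one of the $J_k$.
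Then $A(M,J)$ is a CM abelian variety for every finitely generated $E$-module $M$.
\end{lemma}

\begin{proof}
For $\alpha \in E_{\bR}$ with $\alpha^{\star} = -\alpha$, consider the form
$$R_{\alpha}(a,b) = \Tr (\alpha a b^{\star})$$
on $E_{\bR}$, the trace being taken on the real vector space $W_{\bR}$.
It is alternating because $\Tr c^{\star} = \Tr c$, and $J$-invariant because $JJ^{\star} = 1$.
The quadratic form $R_{\alpha}(a,Ja)$ is positive definite for $\alpha = J$, where it equals $\Tr(aa^{\star})$, and hence for all $\alpha$ near $J$.
Take $\alpha = \frac12 (\beta - \beta^{\star})$ with $\beta \in E$ close to $J$.
Then $R_{\alpha}$ is rational on $E$, so $A(E,J)$ is an abelian variety.
Since $M$ is a quotient of some $E^m$, so is $A(M,J)$.
Its Hodge group lies in the image of the commutative $\bQ$-algebraic group of units of $E$, since $x+yJ \in E_{\bR}$.
\end{proof}

\begin{theorem}[Abdulali]
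\label{main}
Let $V$ be an effective Hodge structure of weight $n \geq 1$.
If $V$ is of CM-type, then there are CM abelian varieties $A_1, \dots, A_n$ and an injective morphism of Hodge structures
$$V \to H^1(A_1,\bQ) \otimes \dots \otimes H^1(A_n,\bQ) \subset H^n(A_1 \times \dots \times A_n, \bQ).$$
If $V$ has CM by a CM-field $E$, then the same holds with each $A_k$ having CM by $E$.
\end{theorem}

\begin{proof}
In the first case take $W \supset V$ and $E$ from Lemma~\ref{general}.
In the second take $W = V$ and apply Lemma~\ref{field}.
In both cases $W$ factors over $E$, and it is enough to embed $W$.

Let $E$ act on $W^{\vee}$ by $(a\xi)(w) = \xi(aw)$, and put
$$A_k = A(E,J_k) \quad (k<n), \qquad A_n = A(W^{\vee},J_n).$$
These are CM abelian varieties by Lemma~\ref{torus}.
In the second case they have CM by $E$, since $E$ commutes with the $J_k$ and $\dim_E W^{\vee} = 1$.

The K\"unneth component $\bigotimes_k H^1(A_k,\bQ)$ is the space of $\bQ$-multilinear forms on $E^{n-1} \times W^{\vee}$.
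For $w \in W$ define such a form by
$$\omega_w(a_1, \dots, a_{n-1}, \xi) = \xi(a_1 \cdots a_{n-1} w).$$
The map $w \mapsto \omega_w$ is $\bQ$-linear, and setting every $a_k = 1$ shows that it is injective.
After extension of scalars to $\bR$, the element $z = x+iy$ acts on a multilinear form by multiplying its $k$-th argument by $x+yJ_k$, for every $k$.
By \eqref{factor} and the commutativity of $E$, this takes $\omega_w$ to $\omega_{h(z)w}$.
Thus $w \mapsto \omega_w$ is a morphism of Hodge structures.
\end{proof}

\begin{remark}
\label{integral}
Given a lattice $V_{\bZ} \subset V$, let $W_{\bZ}$ be $V_{\bZ} \otimes \bZ[i]$ in the first case, and $V_{\bZ}$ in the second.
Form the $A_k$ with the lattice $\{a \in E : aW_{\bZ} \subset W_{\bZ}\}$ in $E$, and with the dual lattice of $W_{\bZ}$ in $W^{\vee}$.
Then $\omega_w$ is integral for $w \in W_{\bZ}$, and setting every $a_k = 1$ gives the converse.
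Hence
$$V_{\bZ} = V \cap H^n(A_1 \times \dots \times A_n, \bZ).$$
\end{remark}

For completeness we include the application to the general Hodge conjecture.
The deduction is the usual one, which goes back to Grothendieck \cite{Grothendieck}.
The Tate twist $V(r)$ is obtained from $V$ by lowering every Hodge type by $(r,r)$.

\begin{theorem}[Hazama, Abdulali]
Assume that all Hodge classes on all CM abelian varieties are algebraic.
Let $X$ be a CM abelian variety, and $V \subset H^m(X,\bQ)$ a Hodge substructure such that $V(r)$ is effective.
Then $V$ is supported on an algebraic subset of $X$ of codimension at least $r$.
\end{theorem}

\begin{proof}
If $m = 2r$, then $V$ consists of Hodge classes, and the hypothesis applies directly.
Suppose $m > 2r$.
The Hodge structure $V(r)$ is polarizable, and its Hodge group is a quotient of that of $H^1(X,\bQ)$.
By Theorem~\ref{main} it embeds in $H^{m-2r}(A,\bQ)$ for a CM abelian variety $A$, and a polarization splits this embedding.
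We obtain a morphism $H^{m-2r}(A,\bQ) \to H^m(X,\bQ)(r)$ with image $V(r)$.
By hypothesis it is induced by a rational cycle on $A \times X$ of codimension $\dim A + r$, that is, of dimension $\dim X - r$.
Then $V$ is supported on the projection to $X$ of the support of this cycle.
\end{proof}

\section{Examples}

\begin{example}
Let $V = \bQ(-r)$ with $r \geq 1$.
Lemma~\ref{general} gives $E = W = \bQ(i)$, with $J_k = i$ for $k \leq r$ and $J_k = -i$ for $k > r$.
Identify $\bQ(i)$ with its dual by the pairing $\re(ab)$, and use the lattice $\bZ[i]$.
Each $A_k$ is then $\bC/\bZ[i]$, with a coordinate $a_k$ which is holomorphic for $k \leq r$ and antiholomorphic for $k > r$.
The generator of $V$ goes to the integral class $\re (da_1 \wedge \dots \wedge da_{2r})$, of type $(r,r)$.
\end{example}

\begin{example}
Let $V$ be effective of weight $2$, with CM by $E$ and $\dim V^{2,0} = 1$.
The transcendental cohomology of a projective K3 surface with complex multiplication is of this kind.
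For a suitable identification $E_{\bR} = \bC^g$ we have $h(z) = (z^2, z\bar z, \dots, z\bar z)$, and Lemma~\ref{field} gives
$$J_1 = (i, i, \dots, i), \qquad J_2 = (i, -i, \dots, -i).$$
Thus $V \subset H^1(A_1,\bQ) \otimes H^1(A_2,\bQ)$, where $A_1$ and $A_2$ have dimension $g$ and their CM-types share exactly one embedding.
This recovers van Geemen's half twist inclusion \cite[\S 2]{vanGeemen} in this case.
\end{example}

\end{document}
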